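\documentclass[preprint,amsmath,amssymb,nofootinbib,aps,prd]{revtex4-1}

\newcommand{\nn}{\nonumber}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fT}{\mathfrak{T}}

\begin{document}

\title{Closed form Yang-Mills and Chern-Simons actions in Projective superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express gauge theories with eight supercharges in terms of the Toeplitz operator of the prepotential $e^V$. The Yang-Mills action, so far a formal series, becomes the logarithm of a Fredholm determinant, and its equivalence with the chiral action extends to every polynomial holomorphic prepotential. The expansion in $V$ converges for $\|V\|<\pi/2$ and this bound is optimal. The nonabelian Chern-Simons action in five dimensions is the Wess-Zumino term of the same operator. This gives a closed form for it as a full superspace integral, in both Projective and Harmonic superspace.
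\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Projective superspace \cite{KLR,LR} keeps eight supersymmetries manifest by letting superfields depend holomorphically on a coordinate $\zeta$ on $\mathbb{CP}^1$. A Yang-Mills multiplet is described by one prepotential $V(\zeta)$. In Harmonic superspace \cite{GIKOS} this role is played by $V^{++}$, and the action in terms of $V^{++}$ has been known since \cite{Z87}.

The Projective action was found by Jain and Siegel \cite{JS}. Davgadorj and von Unge \cite{DvU} expressed the connection $A_\zeta$ and the field strength through $V$, and proved that in four dimensions this action equals the chiral one. The method was developed further in \cite{DLvU}. All these expressions are formal series in $X=e^V-1$, and they rest on the assumption that $e^V$ splits into an arctic and an antarctic factor.

In five dimensions there is also a Chern-Simons action. Zupnik \cite{Z99} gave its variation with respect to $V^{++}$, together with its cubic term. The abelian Projective action was found in \cite{KL}. The nonabelian action is known in components \cite{KO} and from superforms \cite{KN,BKNT}. As stressed in \cite{KN}, it was not known how to integrate the variation in closed form in either Harmonic or Projective superspace. Davgadorj \cite{D24} has since proposed an integration in Projective superspace, using the series of \cite{DLvU} and measures with six spinor derivatives. One step of that derivation disagrees with our calculation, as explained in section \ref{sec:var}.

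In this paper we replace the series by functions of one operator, the Toeplitz operator $\cT=T(e^V)$. We obtain three results.
\begin{enumerate}
\item The Yang-Mills Lagrangian in four, five and six dimensions is $\log\tau$, where
\begin{align}\label{tau}
\tau=\det\big(T(e^V)\,e^{-T(V)}\big)\;.
\end{align}
In four dimensions its chiral projection equals $\frac12\tr W^2$ at every point where $\tau\neq0$. We also find a Lagrangian for every polynomial prepotential $F(W)$.
\item The expansions in $V$ converge for $\|V\|<\pi/2$, and $\pi/2$ cannot be increased. Beyond it there are real prepotentials for which the splitting $e^V=e^{\bar U}e^U$ does not exist.
\item With $Y=\log T(e^V)$, the five dimensional Chern-Simons Lagrangian is
\begin{align}\label{LCS}
L_{\rm CS}=\frac12\,\omega^{ab}\,\Tr\Big[k(\ad_Y)(D_aY)\,Q_bY+k(\ad_Y)(Q_bY)\,D_aY\Big]\;,\qquad k(y)=\frac{\sinh y-y}{y^2}\;.
\end{align}
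Here $D_a,Q_a$ are the spinor derivatives and $\omega$ is the symplectic form. The formula involves no gauge fixing, no explicit $\theta$ and no parameter integral. With a different $Y$ it also integrates Zupnik's variation in Harmonic superspace.
\end{enumerate}

Several ingredients come from elsewhere. The link between Toeplitz operators and factorization is classical \cite{GK,BS}, as is the use of their determinants as tau functions \cite{Widom,SW,CGL}. Actions of the form $\log\det\bar\partial$ are familiar in twistor theory, and their relation to the series of \cite{Z87} is known \cite{twistor}. Wess-Zumino terms \cite{WZW} of finite matrices occur in three dimensional ${\cal N}=2$ Chern-Simons theory \cite{Ivanov}. To our knowledge, the identification of the five dimensional action with the Wess-Zumino term of an operator on $\mathbb{CP}^1$ is new.

Section II fixes the conventions and section III gives the gauge potential. Section IV treats the Yang-Mills action and section V its domain of convergence. The Chern-Simons action is derived in section VI and carried over to Harmonic superspace in section VII. The abelian limit is checked in section VIII. An appendix collects the facts about Toeplitz operators that we use.

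\section{Setup and conventions}
We treat $d=4,5,6$ together. The spinor derivatives $D_a,Q_a$, $a=1,\dots,4$, obey
\begin{align}
\{D_a,D_b\}=\{Q_a,Q_b\}=0\;,\qquad \{D_a,Q_b\}=\partial_{ab}=-\partial_{ba}\;,
\end{align}
where the $\partial_{ab}$ are spacetime derivatives. The combinations $\nabla_a=D_a+\zeta Q_a$ anticommute. If $\theta^a,\tilde\theta^a$ are the coordinates conjugate to $D_a,Q_a$, then $\vartheta^a=\tilde\theta^a-\zeta\theta^a$ is annihilated by all $\nabla_b$. In the four dimensional notation of \cite{DvU}, $D_a=(D_\alpha,\bar Q_{\dot\alpha})$ and $Q_a=(Q_\alpha,-\bar D_{\dot\alpha})$, so that $\partial_{12}=0$.

We will need a constant antisymmetric tensor with
\begin{align}\label{omega}
\omega^{ab}\partial_{ab}=0\;.
\end{align}
In $d=5$ it is the symplectic form, $\omega^{12}=\omega^{34}=1$. In $d=4$ we take $\omega^{12}=-\omega^{21}=1$ with all other entries zero, and call this the {\em chiral case}.

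Superfields are smooth in $x$ and on the circle $|\zeta|=1$, and $p=\sum p_n\zeta^n$. We write $p^+$ and $p^-$ for the parts with $n\ge0$ and $n<0$, and $\oint p=p_{-1}$ for the contour integral divided by $2\pi i$. A field is arctic if it has no negative powers and antarctic if it has no positive powers. It is projective if $\nabla_ap=0$, and then
\begin{align}\label{proj}
D_ap=-\zeta Q_ap\;,\qquad \nabla_aQ_bp=\partial_{ab}p\;,\qquad \nabla_a\partial_\zeta p=-Q_ap\;.
\end{align}

The prepotential $V$ is a projective $N\times N$ matrix. The field $g=e^V$ transforms as $\delta g=\bar\lambda g-g\lambda$, with $\lambda$ arctic, $\bar\lambda$ antarctic and both projective. Conjugation is $\bar p(\zeta)=p(-1/\bar\zeta)^\dagger$, and $V$ is real if $\bar V=V$. Reality is only used in section V.

The body of a superfield is its part of degree zero in all Grassmann generators. Spectra and invertibility depend only on the body, since the remainder is nilpotent. By $\|V\|$ we mean the maximum over the circle of the operator norm of the body, at the spacetime point considered.

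\subsection{Measures}
Fields are taken to decay in $x$ whenever we integrate over spacetime. With $Q^4=Q_1Q_2Q_3Q_4$ and so on, the full measure is
\begin{align}
\int d^dx\,d^8\theta\,L=\int d^dx\,Q^4D^4L\big|=\int d^dx\,Q^4\nabla^4L\big|\;.
\end{align}
In the chiral case we also use the projector
\begin{align}
\cP=Q_1Q_2D_1D_2=Q_1Q_2\nabla_1\nabla_2\;.
\end{align}
The full integral of $L$ is the integral of $\cP L$ over the remaining four Grassmann coordinates.

We call a density {\em null} if it is a sum, or a parameter integral, of terms of the form
\begin{align}\label{null}
D_aL\;,\quad Q_aL\;,\quad \oint\tr(p_1\partial_\zeta p_2)\;,\quad \omega^{ab}\oint\tr(p_1\,Q_ap_2\;p_3\,Q_bp_4)\;,
\end{align}
where the $p_i$ are projective and, in the chiral case, $a\in\{1,2\}$. Equality up to null terms is written $\simeq$.

By (\ref{proj}), any three $\nabla$'s annihilate the last two integrands in (\ref{null}). Null densities therefore have vanishing full superspace integral. In the chiral case $\nabla_1\nabla_2$ already annihilates these integrands, because $\partial_{12}=0$. Thus $\cP$ annihilates null densities pointwise. The variation of a null density is again null.

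\subsection{Toeplitz operators}
Let $H$ be the Hilbert space of square integrable arctic functions with values in $\mathbb{C}^N$. The Toeplitz operator $T(p)$ acts by $T(p)\phi=(p\phi)^+$, so its blocks are $T(p)_{mn}=p_{m-n}$ for $m,n\geq0$.

Let $\cK$ be the set of block matrices whose entries decrease faster than any power of $m+n$. The operators $x=T(p)+K$ with $K\in\cK$ form an algebra $\fT$. We define the symbol and a regularized trace by
\begin{align}
\sym\,x=p\;,\qquad \Tr'x=\Tr K\;.
\end{align}
The symbol map is multiplicative, and $\fT$ is closed under inverses and holomorphic functions. An element with zero symbol has an ordinary trace, which is cyclic against all of $\fT$. In the appendix we show that
\begin{align}
&T(p_1p\,p_2)=T(p_1)T(p)T(p_2)\qquad (p_1\ \text{antarctic},\ p_2\ \text{arctic})\;,\label{T1}\\
&\Tr'\big(T(p)T(p')\big)=-\sum_{n\geq1}n\,\tr(p_np'_{-n})\;,\label{T2}\\
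&\Tr'[x,y\}=\oint\tr\big(\sym\,x\;\partial_\zeta\,\sym\,y\big)\;,\label{T3}
\end{align}
where $[\,,\}$ is the graded commutator.

One consequence of (\ref{T3}) will be used twice. Suppose that odd elements satisfy $\sym\,x_a=-\zeta\,\sym\,\tilde x_a$ and $\sym\,y_a=-\zeta\,\sym\,\tilde y_a$. Then
\begin{align}\label{pair}
\omega^{ab}\,\Tr'\big(\{x_a,\tilde y_b\}+\{\tilde x_b,y_a\}\big)=\omega^{ab}\oint\tr\big(\sym\,\tilde x_a\;\sym\,\tilde y_b\big)\;.
\end{align}
Indeed, the two terms in which $\partial_\zeta$ acts on $\sym\,\tilde y$ are together symmetric in $ab$ and drop out. Only the derivative of the explicit $\zeta$ remains.

\section{The gauge potential $A_\zeta$}
The operator $\cT=T(g)$ is invertible if and only if
\begin{align}\label{fact}
g=g_-g_+\;,\qquad g_-(\infty)=1\;,
\end{align}
with $g_+^{\pm1}$ arctic and $g_-^{\pm1}$ antarctic \cite{GK}. The factors are then unique. Since $\cT g_+^{-1}=(g_-)^+=1$, the connection $A\equiv A_\zeta$ is
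\begin{align}\label{A}
A=g_+^{-1}\partial_\zeta g_+=-\partial_\zeta(\cT^{-1}1)\,(\cT^{-1}1)^{-1}\;.
\end{align}
The splitting (\ref{fact}) is the nonsymmetric one of \cite{DLvU}. Inserting $\cT^{-1}=\sum_n(-T(X))^n$ gives the series of \cite{DLvU} for $g_+^{-1}$, and hence the series of \cite{DvU} for $A$.

We now recall how the field strength arises \cite{LR,DvU,DLvU}. From $\nabla_ag=0$ we get
\begin{align}
\Gamma_a\equiv g_+\nabla_ag_+^{-1}=g_-^{-1}\nabla_ag_-=Q_a\Phi\;,\qquad \Phi=\oint g_-\;.
\end{align}
The last equality holds because the first expression is arctic, while the second is $Q_a\Phi+O(1/\zeta)$. The gauge covariant derivatives are thus $D_a+\Gamma_a$ and $Q_a$. Differentiating $\nabla_ag_+=-\Gamma_ag_+$ with respect to $\zeta$ gives
\begin{align}\label{psi}
\psi_a\equiv\nabla_aA=-g_+^{-1}Q_ag_+\;,\qquad \nabla_a\psi_b=-g_+^{-1}\big(\partial_{ab}g_++Q_b\Gamma_a\,g_+\big)\;.
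\end{align}
By (\ref{omega}), the field strength and its arctic form are
\begin{align}\label{W}
W=\tfrac12\omega^{ab}\{D_a+\Gamma_a,Q_b\}=-\tfrac12\omega^{ab}Q_aQ_b\Phi\;,\qquad
\cW=g_+^{-1}Wg_+=-\tfrac12\omega^{ab}\nabla_a\nabla_bA\;.
\end{align}
In $d=5$ this is the scalar field strength. In the chiral case it is the $\bar{\mathbb W}$ of \cite{DvU}, up to a constant factor and a $\zeta$ independent similarity transformation.

For a projective variation $\delta g$ we write
\begin{align}\label{sigma}
\sigma=g^{-1}\delta g\;,\qquad \hat\sigma=g_+\sigma g_+^{-1}=g_-^{-1}\delta g_-+\delta g_+\,g_+^{-1}\;.
\end{align}
The last form shows that $\delta\Phi=\oint\hat\sigma$.

\section{The Yang-Mills action}
\subsection{The action as a determinant}
Put $Z=T(V)$. The operator $\cT e^{-Z}$ has symbol $1$, so the Fredholm determinant (\ref{tau}) exists for every $V$ and is an entire function of $V$. Its body vanishes exactly where (\ref{fact}) fails. Everywhere else we claim that
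\begin{align}\label{dtau}
\delta\log\tau\simeq\oint\tr(\sigma A)\;.
\end{align}
This is a one-sided version of Widom's formula for $\det T(g)T(g^{-1})$, which involves the factorizations of $g$ in both orders \cite{Widom,CGL}.

To prove it we start from
\begin{align}
\delta\log\tau=\Tr\big(\cT^{-1}\delta\cT-e^{-Z}\delta e^{Z}\big)\;.
\end{align}
By (\ref{T1}), $\cT^{-1}\delta\cT=T(g_+^{-1})T(g_-^{-1}\delta g)$. Then (\ref{T2}) gives
\begin{align}
\Tr'(\cT^{-1}\delta\cT)=-\oint\tr\big(\partial_\zeta g_+^{-1}\;g_-^{-1}\delta g\big)=\oint\tr(\sigma A)\;.
\end{align}
For the second term we use $\Tr'\delta Z=0$ and (\ref{T3}):
\begin{align}
\Tr'(e^{-Z}\delta e^Z)=\int_0^1ds\,\Tr'[e^{-sZ},\delta Z\,e^{sZ}]=\int_0^1ds\oint\tr\big(e^{-sV}\partial_\zeta(\delta V\,e^{sV})\big)\;.
\end{align}
This is null, which proves (\ref{dtau}). The action $\int d^dx\,d^8\theta\log\tau$ therefore has the Yang-Mills field equation $\nabla^4A=0$. The branch of the logarithm is irrelevant, since spinor derivatives always act on it.

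To compare with \cite{JS,DvU}, note that their factors $1/\zeta_{ij}$ are the kernels of the projection onto $H$. Their $n$th term is thus $(-1)^n/n$ times the formal trace of $T(X)^n$. This trace diverges with the projective coefficient $\oint\tr X^n/\zeta$, and $\Tr'$ removes the divergence. For $\|V\|<\log2$ we have $\|X\|<1$ and
\begin{align}
\sum_{n\ge2}\frac{(-1)^n}{n}\Tr'\,T(X)^n=-\Tr(\log\cT-Z)=-\log\tau\;.
\end{align}
The last step follows by differentiating $\log\det(e^{s\log\cT}e^{-sZ})$ with respect to $s$. The overall sign of the action is a convention for the measure.

\subsection{Equivalence with the chiral action for any prepotential}
Let $F$ be a polynomial with $F(0)=F'(0)=0$, and write $F'(y)=yf(y)$. In the chiral case we claim the pointwise identity
\begin{align}\label{dF}
\delta\,\tr F(W)=\cP\oint\tr\big(\sigma Af(\cW)\big)\;.
\end{align}
By (\ref{W}), $W=-Q_1Q_2\Phi$ is annihilated by $Q_1$ and $Q_2$. Hence
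\begin{align}
\delta\,\tr F(W)=-Q_1Q_2\oint\tr\big(\hat\sigma F'(W)\big)=-Q_1Q_2\oint\tr\big(\sigma F'(\cW)\big)\;.
\end{align}
Likewise $\cW=-\nabla_1\nabla_2A$ is annihilated by $\nabla_1$ and $\nabla_2$, so $F'(\cW)=-\nabla_1\nabla_2(Af(\cW))$. Since $\sigma$ is projective, (\ref{dF}) follows.

We integrate along $zV$, with $z$ running from $0$ to $1$ on a complex path that avoids the zeros of $\tau(zV)$. These zeros are isolated, so such a path exists near any point where $\tau(V)\ne0$. We find
\begin{align}\label{LF}
\tr F(W)=\cP L_F\;,\qquad L_F=\int_0^1dz\oint\tr\Big(V\,\big[Af(\cW)\big]_{V\to zV}\Big)\;.
\end{align}
For $F=y^2/2$ we can use (\ref{dtau}) to do the integral:
\begin{align}\label{WW}
\tfrac12\tr W^2=\cP\log\tau\;.
\end{align}
The equivalence proved order by order in \cite{DvU} is the integral of the expansion of (\ref{WW}).

Single traces are no restriction. For a compact gauge group, the characters span the Weyl invariant sums of exponentials of weights. The Taylor coefficients of these sums span the Weyl invariant polynomials. By Chevalley's restriction theorem, every invariant polynomial of degree $n$ is then a linear combination of traces of $W^n$ in suitable representations. So (\ref{LF}) covers every invariant polynomial prepotential without constant or linear term. In the same way (\ref{LCS}) will cover every cubic invariant.

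\section{The domain of convergence}
We first show that for $\|V\|=\rho<\pi/2$ the body of $\cT$ satisfies
\begin{align}\label{acc}
{\rm Re}\,\langle\phi,\cT\phi\rangle\geq e^{-\rho}\cos\rho\;\langle\phi,\phi\rangle\;,\qquad\phi\in H\;.
\end{align}
The argument is of the kind used for the Magnus expansion \cite{Casas}. Fix $\zeta$ and a unit vector $\xi$, and put $\xi(t)=e^{tV}\xi$. The direction of $\xi(t)$ moves on the real unit sphere with speed at most $\rho$. So the angle between $\xi(1)$ and $\xi$ is at most $\rho$. Also $|\xi(1)|\geq e^{-\rho}$. Hence ${\rm Re}\langle\xi,e^V\xi\rangle\ge e^{-\rho}\cos\rho$, and integration over the circle gives (\ref{acc}).

The spectrum of $\cT$ thus lies in the right half plane, and both $\cT^{-1}$ and $\log\cT$ exist. Evaluated on $zV$, the quantities $A$, $W$, $\log\tau$, $L_F$ and $L_{\rm CS}$ are holomorphic in the disc $|z|\,\|V\|<\pi/2$. Their expansions in powers of $V$ therefore converge whenever $\|V\|<\pi/2$.

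To see that this is optimal, take the real $SU(2)$ prepotential
\begin{align}
V=(v+\varphi)M\;,\qquad M=\begin{pmatrix}0&\zeta\\-1/\zeta&0\end{pmatrix}\;,\qquad \varphi=\frac{w\,\vartheta^1\vartheta^2}{\zeta}+\text{conjugate}\;,
\end{align}
with constants $v>0$ and $w\neq0$. Here $M^2=-1$ and $\|V\|=v$. At $\theta=0$, with $t=\tan v$, the factorization is
\begin{align}\label{ex}
e^{vM}=\begin{pmatrix}1&0\\-t/\zeta&1\end{pmatrix}\begin{pmatrix}\cos v&0\\0&1/\cos v\end{pmatrix}\begin{pmatrix}1&t\zeta\\0&1\end{pmatrix}\;.
\end{align}
The term $\varphi$ is of second order in the Grassmann coordinates, so we may treat it as a variation with $\hat\sigma=\varphi\,g_-^{-1}Mg_-$. Using $Q_1Q_2\varphi|=-w/\zeta$ we get
\begin{align}
W|=w\oint\frac1\zeta\,g_-^{-1}Mg_-=w\tan v\begin{pmatrix}-1&0\\0&1\end{pmatrix}\;,\qquad \tr W^2|=2w^2\tan^2v\;.
\end{align}
Under $V\to zV$ this gauge invariant quantity has double poles at $z=\pm\pi/2v$. Its expansion therefore diverges for $v\ge\pi/2$, and by (\ref{WW}) so does that of $\log\tau$.

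The series in $X$ have a smaller guaranteed range. They converge for $\|V\|<\log2$, where $\|X\|<1$. For the abelian field $V=v+\varphi$, the part of their $n$th term that is linear in $\varphi$ is proportional to $(1-e^v)^{n-1}$. The series for $A$ thus diverges once $v\geq\log2$.

The example also shows that the usual real splitting can fail. For real $V$ with $\tau\neq0$, uniqueness of (\ref{fact}) gives
\begin{align}
e^V=g_-\,\eta\,\bar g_-\;,\qquad \eta=g_+(0)=\eta^\dagger\;.
\end{align}
A splitting $e^V=\bar hh$ with $h^{\pm1}$ arctic forces $\eta=h(0)^\dagger h(0)$, so it exists if and only if $\eta$ is positive. For $\|V\|<\pi/2$ this holds, by continuity along $zV$ with $0\le z\le1$. In (\ref{ex}), however, $\eta$ is negative for $\pi/2<v<3\pi/2$. For these real prepotentials there is no $U$ with $e^V=e^{\bar U}e^U$.

\section{The Chern-Simons action}
Assume that the spectrum of $\cT$ avoids $(-\infty,0]$. This holds for $\|V\|<\pi/2$, and in particular in Wess-Zumino gauge, where the body of $V$ vanishes. Then the principal logarithm $Y=\log\cT$ lies in $\fT$ and has the projective symbol $\log g$. By (\ref{proj}) the symbol of the operator in (\ref{LCS}), contracted with $\omega^{ab}$, is zero. Its trace therefore needs no regularization. We will prove that
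\begin{align}\label{main}
\delta L_{\rm CS}\simeq-\frac12\oint\tr\big(\sigma\{A,\cW\}\big)\;.
\end{align}
In $d=5$ the right hand side is the Projective form of Zupnik's variation \cite{Z99,D24}, which defines the Chern-Simons action.

\subsection{A closed one-form}
Let $E$ be any even invertible superfield with values in $\fT$ and with projective symbol. It need not be a Toeplitz operator. For variations that keep the symbol projective, define
\begin{align}
J_\delta=E^{-1}\delta E\;,\quad u_a=E^{-1}D_aE\;,\quad w_a=E^{-1}Q_aE\;,\quad\Theta=\omega^{ab}\{u_a,w_b\}\;.
\end{align}
Since $\sym\,u_a=-\zeta\,\sym\,w_a$, the symbol of $\Theta$ vanishes. We may thus define
\begin{align}
\alpha(\delta)=\tfrac12\Tr(J_\delta\Theta)\;.
\end{align}
This is the Wess-Zumino three-form $\Tr(E^{-1}dE)^3$ evaluated on $\delta$ and $\omega^{ab}D_a\wedge Q_b$. We show that for commuting variations
\begin{align}\label{closed}
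\delta_1\alpha(\delta_2)-\delta_2\alpha(\delta_1)\simeq0\;.
\end{align}

Write $J_i=J_{\delta_i}$ and $J_{12}=[J_1,J_2]$. The Maurer-Cartan equations give
\begin{align}
\delta_1J_2-\delta_2J_1&=-J_{12}\;,\label{MC1}\\
\omega^{ab}(D_aw_b+Q_bu_a)&=-\Theta\;,\label{MC2}\\
\delta_1\Theta&=[\Theta,J_1]+\omega^{ab}\big(\{D_aJ_1,w_b\}+\{u_a,Q_bJ_1\}\big)\;,\label{MC3}
\end{align}
where (\ref{omega}) was used in (\ref{MC2}).

Twice the left hand side of (\ref{closed}) has three contributions. Equation (\ref{MC1}) gives $-\Tr(J_{12}\Theta)$. The commutator in (\ref{MC3}) gives $+2\Tr(J_{12}\Theta)$. The remaining part of $\Tr(J_2\,\delta_1\Theta)$ is
\begin{align}
\omega^{ab}\Tr'\big([J_2,D_aJ_1]w_b+[J_2,Q_bJ_1]u_a\big)+\omega^{ab}\Tr'\big(\{J_2u_a,Q_bJ_1\}+\{J_2w_b,D_aJ_1\}\big)\;.
\end{align}
The symbols of $J_1$ and $J_2$ are projective, so by (\ref{pair}) the second trace is of the last type in (\ref{null}). We antisymmetrize the first trace in $1\leftrightarrow2$ and integrate by parts:
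\begin{align}
-\omega^{ab}\Tr'\big(D_aJ_{12}\,w_b+Q_bJ_{12}\,u_a\big)\simeq\omega^{ab}\Tr'\big(J_{12}(D_aw_b+Q_bu_a)\big)=-\Tr(J_{12}\Theta)\;.
\end{align}
The three contributions add up to zero, which proves (\ref{closed}).

\subsection{Integrating the one-form}
Apply (\ref{closed}) to $E=e^{sY}$, with the two variations $\partial_s$ and $\delta$. Since $\alpha(\delta)$ vanishes at $s=0$,
\begin{align}\label{poinc}
\delta\int_0^1ds\,\alpha(\partial_s)\simeq\alpha(\delta)\big|_{E=\cT}\;.
\end{align}
To evaluate the integral we define, for functions $p,p'$ of $Y$,
\begin{align}
B(p,p')=\omega^{ab}\Tr\big(p\,D_aY\,p'\,Q_bY+p\,Q_bY\,p'\,D_aY\big)\;.
\end{align}
The operator in the trace again has zero symbol. Equation (\ref{pair}) with $x_a=pD_aY$ and $y_a=p'D_aY$ shows that
\begin{align}\label{anti}
B(p,p')+B(p',p)\simeq0\;.
\end{align}

On the path we have $J_{\partial_s}=Y$ and $u_a=\int_0^sdr\,e^{-rY}D_aYe^{rY}$, and similarly for $w_a$. With $\mu=r-r'$ this gives
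\begin{align}
2\alpha(\partial_s)&=\int_0^s\!dr\!\int_0^s\!dr'\,B(Ye^{-\mu Y},e^{\mu Y})\nn\\
&\simeq\frac12\int_0^s\!dr\!\int_0^s\!dr'\,\Big[B(Ye^{-\mu Y},e^{\mu Y})-B(e^{-\mu Y},Ye^{\mu Y})\Big]\;,
\end{align}
where we used (\ref{anti}) and the symmetry $\mu\to-\mu$ of the region. In the bracket, the first differentiated $Y$ is acted on by $\ad_Y\,e^{-\mu\,\ad_Y}$. Finally
\begin{align}
\int_0^1ds\int_0^s\!dr\!\int_0^s\!dr'\;\frac y2\,e^{-\mu y}=\int_0^1ds\,\frac{\cosh sy-1}{y}=k(y)\;.
\end{align}
Hence $\int_0^1ds\,\alpha(\partial_s)\simeq L_{\rm CS}$.

\subsection{The variation}\label{sec:var}
It remains to compute the right hand side of (\ref{poinc}). Put $q_a=g_-^{-1}(Q_ag)g_+^{-1}$. By (\ref{T1}), conjugation with $T(g_+)$ sends
\begin{align}
J_\delta\to T(\hat\sigma)\;,\qquad w_a\to T(q_a)\;,\qquad u_a\to-T(\zeta q_a)\;.
\end{align}
Therefore $\Theta$ goes to
\begin{align}\label{rank}
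\hat\Theta=\omega^{ab}\big(T(q_a)T(\zeta q_b)-T(\zeta q_a)T(q_b)\big)\;,\qquad \hat\Theta_{mn}=\omega^{ab}(q_a)_m(q_b)_{-n-1}\;.
\end{align}
The second equation holds because the sums over the intermediate index in the two products differ by a single term. So $\Theta$ has finite rank, and
\begin{align}\label{qq}
2\alpha(\delta)=\sum_{m,n\geq0}\tr\big(\hat\sigma_{n-m}\hat\Theta_{mn}\big)=\omega^{ab}\oint\tr\big(\hat\sigma\,q_a^+q_b^-\big)\;.
\end{align}

As in (\ref{sigma}) we have $q_a^+=Q_ag_+\,g_+^{-1}$. With $j_a=g^{-1}Q_ag$, equation (\ref{psi}) then gives
\begin{align}
g_+^{-1}q_a^+g_+=-\psi_a\;,\qquad g_+^{-1}q_a^-g_+=j_a+\psi_a\;.
\end{align}
Now $\omega^{ab}\nabla_aj_b=g^{-1}\omega^{ab}\partial_{ab}g=0$. Since $\psi_a=\nabla_aA$, both $\omega^{ab}\tr(\sigma\psi_aj_b)$ and $\omega^{ab}\tr(\sigma j_a\psi_b)$ are total spinor derivatives. We are left with
\begin{align}
\alpha(\delta)\simeq-\frac12\omega^{ab}\oint\tr(\sigma\psi_a\psi_b)\;.
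\end{align}
From (\ref{W}) we have
\begin{align}\label{ibp}
\omega^{ab}\psi_a\psi_b=2A\cW+\omega^{ab}\nabla_a(A\psi_b)=2\cW A-\omega^{ab}\nabla_b(\psi_aA)\;.
\end{align}
The average of these two forms gives (\ref{main}).

In $d=5$ we may pass to the half measure. Here $\cW=-(\nabla_1\nabla_2+\nabla_3\nabla_4)A$, and the Leibniz rule for $\nabla^4(A\cW)$ gives
\begin{align}\label{current}
\delta\int d^5x\,d^8\theta\,L_{\rm CS}=\int d^5x\,Q^4\oint\tr\Big[\sigma\;\omega^{ab}\Big(\nabla_a\cW\nabla_b\cW+\tfrac14\{\cW,\nabla_a\nabla_b\cW\}\Big)\Big]\Big|\;.
\end{align}
The expression multiplying $\sigma$ is the standard covariant Chern-Simons current \cite{Z99,KL}.

In the chiral case, (\ref{main}), (\ref{ibp}) and (\ref{dF}) give $\delta\,\cP L_{\rm CS}=-\frac13\delta\,\tr W^3$. Integrating along $1+t(g-1)$, which preserves the condition on the spectrum, we obtain the cubic analog of (\ref{WW}):
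\begin{align}\label{WWW}
\tfrac13\tr W^3=-\cP L_{\rm CS}\;.
\end{align}

By (\ref{ibp}), $\nabla^4(\omega^{ab}\psi_a\psi_b)$ and $\nabla^4\{A,\cW\}$ are identical. In the May 2024 version of \cite{D24}, these two quantities are given expressions that are not proportional (eqs.~(44) and (45) there). From this it is concluded, in eq.~(48), that the term $\nabla\cW\nabla\cW$ does not contribute to the variation. We cannot confirm that step. Already in the abelian theory, for a variation of the auxiliary field, this term produces the nonzero coupling of the auxiliary field to two gauginos \cite{KN}. Our derivation does not use the results of \cite{D24}.

\subsection{Gauge invariance}
For $\delta g=-g\lambda$ the integrand of (\ref{main}) is arctic and its contour integral vanishes. For $\delta g=\bar\lambda g$, the field $\hat\sigma=g_-^{-1}\bar\lambda g_-$ is antarctic. We write $q_a^+=q_a-q_a^-$ in (\ref{qq}). The term with $q_a^-q_b^-$ is $O(\zeta^{-2})$ and integrates to zero. The other term is $\omega^{ab}\oint\tr\big(\sigma j_a(j_b+\psi_b)\big)$, which is null. The action is thus invariant under infinitesimal gauge transformations.

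\section{The Chern-Simons action in Harmonic superspace}
In the coordinate $\zeta$, the prepotential $V^{++}$ is a smooth $(0,1)$-form $\cV\,d\bar\zeta$ on $\mathbb{CP}^1$ with $\nabla_a\cV=0$, and $D^{++}$ is $\bar\partial$. On sections of ${\cal O}(-1)$, $\bar\partial$ has the inverse
\begin{align}
(G\phi)(\zeta)=\frac1\pi\int d^2\zeta'\,\frac{\phi(\zeta')}{\zeta-\zeta'}\;.
\end{align}
In harmonic notation this is the kernel $1/(u_1^+u_2^+)$. Suppose that the spectrum of $1+G\cV$, acting on square integrable sections, avoids $(-\infty,0]$. This again includes Wess-Zumino gauge. We claim that (\ref{LCS}) with
\begin{align}\label{Yh}
Y=\log(1+G\cV)
\end{align}
is the Harmonic Chern-Simons Lagrangian.

On the round sphere the singular values of $G$ are proportional to $1/n$, with multiplicity $2n$. So $G$, $Y$ and the derivatives of $Y$ belong to the Schatten class $S_3$. Every operator whose trace is taken in sections VI\,A and VI\,B contains at least three such factors. All these traces exist and are cyclic, and the right hand side of (\ref{pair}) is absent. We conclude as before that $\delta L_{\rm CS}\simeq\alpha(\delta)$, now with $E=1+G\cV$.

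Since $\bar\partial+\cV$ is invertible on ${\cal O}(-1)$, the bundle that it defines is holomorphically trivial \cite{Groth}. Thus $\cV=h^{-1}\bar\partial h$ for a bridge $h$ with $h(\infty)=1$. The connection $V^{--}$ is represented by $A=h^{-1}\partial_\zeta h$. The field $h\nabla_ah^{-1}$ is entire and bounded in $\zeta$, hence constant, so (\ref{psi}) holds with $h$ in place of $g_+$.

Put $q_a=h(Q_a\cV)h^{-1}$ and $\hat\sigma=h\,\delta\cV\,h^{-1}$. The field $\chi_a=Q_ah\,h^{-1}=-h\psi_ah^{-1}$ vanishes at infinity and obeys $\bar\partial\chi_a=q_a$, so $\chi_a=Gq_a$. Conjugation with $h$ sends $J_\delta,w_a,u_a$ to $G\hat\sigma,\,Gq_a,\,-G\zeta q_a$. Therefore
\begin{align}
\hat\Theta\,\phi=\omega^{ab}Gq_a(G\zeta-\zeta G)q_b\,\phi=-\frac1\pi\,\omega^{ab}\chi_a\int d^2\zeta'\,q_b\,\phi\;,
\end{align}
which has finite rank. Using that the kernel of $G$ is antisymmetric, we find
\begin{align}
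2\alpha(\delta)=\Tr(G\hat\sigma\hat\Theta)=\frac1\pi\,\omega^{ab}\int d^2\zeta\;\tr(\hat\sigma\chi_a\chi_b)=\frac1\pi\,\omega^{ab}\int d^2\zeta\;\tr(\delta\cV\,\psi_a\psi_b)\;.
\end{align}
With (\ref{ibp}) this becomes
\begin{align}
\delta\int d^5x\,d^8\theta\,L_{\rm CS}=\frac1{2\pi}\int d^5x\,d^8\theta\,d^2\zeta\;\tr\big(\delta\cV\,\{A,\cW\}\big)\;.
\end{align}
Up to normalization this is $\int d^5x\,d^8\theta\,du\,\tr\big(\delta V^{++}\{V^{--},(D^+)^2V^{--}\}\big)$, the variation given in eq.~(2.26) of \cite{Z99}.

\section{The Abelian limit}
For $N=1$ we have $\cT=e^{T(V^-)}e^{T(V^+)}$. The Baker-Campbell-Hausdorff formula and (\ref{T3}) give
\begin{align}
\log\tau=\tfrac12\Tr[T(V^-),T(V^+)]=\frac12\sum_{n\geq1}nV_nV_{-n}\;,
\end{align}
which is the known Maxwell Lagrangian \cite{GR}. Now $A=\partial_\zeta V^+$ and $\cW=W$ are linear in $V$, so the right hand side of (\ref{main}) is cubic. All higher terms in (\ref{LCS}) must therefore be null, and
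\begin{align}
L_{\rm CS}\simeq-\frac13W\oint VA=-\frac23\,W\log\tau\;.
\end{align}
This is the abelian action of \cite{Z99,KL}.

The normalization of (\ref{LCS}) can be checked directly in the chiral case. Take $V=w\vartheta^1\vartheta^2/\zeta$, for which $W=w$. Let $\Omega=\theta^1\theta^2\tilde\theta^1\tilde\theta^2$, so that $\cP\Omega=1$. Then $\log\tau=\frac12w^2\Omega$, in agreement with (\ref{WW}). In (\ref{LCS}) only the term $k(y)=y/6$ with $Y=T(V)$ survives, and the null term in (\ref{anti}) vanishes. Using (\ref{rank}) with $q_a=Q_aV$ we get
\begin{align}
L_{\rm CS}=\frac16\,\omega^{ab}\oint V\,(Q_aV)^+(Q_bV)^-=-\frac13w^3\,\Omega\;,
\end{align}
in agreement with (\ref{WWW}).

\section{Discussion}
We have written the gauge potential and the two basic actions with eight supercharges in terms of the operator $T(e^V)$. The Yang-Mills action integrates the one-form $\Tr(\cT^{-1}d\cT)$, and the Chern-Simons action integrates the three-form $\Tr(\cT^{-1}d\cT)^3$. In both cases the failure of the trace to be cyclic is a null term. The Chern-Simons formula carries over to Harmonic superspace, so the problem raised in \cite{Z99,KN} has the same answer in both formalisms.

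The results have some limits. The Yang-Mills formula holds wherever the factorization exists, but the Chern-Simons formula requires the stated condition on the spectrum. We have not studied its behavior under large gauge transformations. For prepotentials of degree higher than three, (\ref{LF}) still contains a parameter integral.

The bound $\pi/2$ is a statement about the prepotential, and it places no restriction in Wess-Zumino gauge. It matters in supersymmetric gauges, where one integrates over the body of $V$. Section V shows that the space of real prepotentials then contains open regions in which the usual real splitting does not exist. It would be interesting to understand their role in the quantum theory, and to see whether the same operator gives a closed form for the gauge anomaly in six dimensions.

\appendix
\section{The Toeplitz algebra}
The facts below are standard \cite{GK,BS}. Writing out the matrix product gives
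\begin{align}\label{hank}
\big(T(p)T(p')-T(pp')\big)_{mn}=-\sum_{l\geq1}p_{m+l}\,p'_{-l-n}\;.
\end{align}
For smooth $p,p'$ the right hand side lies in $\cK$, and $\cK$ is preserved by multiplication with $T(p)$. So $\fT$ is an algebra and $\sym$ is multiplicative.

The right hand side of (\ref{hank}) vanishes if $p$ is antarctic or $p'$ is arctic, which gives (\ref{T1}). Its trace is (\ref{T2}). Antisymmetrizing (\ref{T2}) gives $-\sum_{n\in\mathbb Z}n\,\tr(p_np'_{-n})=\oint\tr(p\,\partial_\zeta p')$. Commutators with elements of $\cK$ are traceless, so (\ref{T3}) follows. The graded case is obtained by factoring out Grassmann constants.

We use the classical theorem that $T(p)$, for continuous $p$, is Fredholm if and only if $\det p$ has no zero on the circle. Its index is then minus the winding number of $\det p$. If $x\in\fT$ is invertible on $H$, its symbol $p$ is therefore invertible. We have $xT(p^{-1})=1+K_1$ and $T(p^{-1})x=1+K_2$ with $K_i\in\cK$, and so
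\begin{align}
x^{-1}=T(p^{-1})-T(p^{-1})K_1+K_2\,x^{-1}K_1\;.
\end{align}
The last term lies in $\cK$ because $x^{-1}$ is bounded. Hence $x^{-1}\in\fT$. The formula also shows that $x^{-1}$ depends smoothly, or holomorphically, on parameters whenever $x$ does. The Cauchy integral over resolvents then gives the same statements for $e^x$ and $\log x$.

Finally we prove the criterion (\ref{fact}). If $g$ factorizes, then $T(g)^{-1}=T(g_+^{-1})T(g_-^{-1})$ by (\ref{T1}). Conversely, let $T(g)$ be invertible and put $\phi=T(g)^{-1}1$. This is a smooth arctic matrix, and $g_-\equiv g\phi=1+O(1/\zeta)$. It suffices to show that the bodies of $\phi$ and $g_-$ are invertible inside and outside the circle respectively.

The winding number of $\det g$ is zero, so $\det g=d_-d_+$, with $d_\pm$ free of zeros in their discs and $d_-(\infty)=1$. Then $d_+\det\phi=\det g_-/d_-$ extends to a bounded entire function, which must equal $1$. Both determinants are thus free of zeros, and $g_+=\phi^{-1}$.

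\end{document}
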